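# A short proof that two-item menus achieve optimal regret against a strategic buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuo (2026) showed that a seller offering two-item menus to a geometrically discounting buyer can achieve regret $O(T_\gamma)$, where $T_\gamma$ is the buyer's discounted horizon. We give a half-page proof with the explicit bound $6T_\gamma+1$. Our mechanism applies one formula in every round and has no phases or punishments. Its analysis consists of two deviations by the buyer and a geometric series. We also give short proofs of the matching lower bound and of Zuo's equivalence between direct and menu mechanisms. No outside result is used.

## 1. Introduction

### The model

We use the model of [7]. A seller has one item to sell in each of $T$ rounds to a single buyer with a fixed private value $v\in[0,1]$. She commits to a *menu mechanism*, which specifies a menu for each round as a function of the buyer's earlier choices.

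A menu is a set of pairs $(a,p)$, where $a\in[0,1]$ is an allocation (a probability, or a fraction of the item) and $p\ge0$ is a payment. The buyer picks one pair or *declines*, which gives $(0,0)$. As in [7], this outside option is not counted as a menu item.

The buyer knows the mechanism. A *plan* is a sequence of choices $(a_t,p_t)_{t=1}^T$. He plays a *best response*, which is a plan maximizing
$$\sum_{t=1}^T\gamma_tu_t,\qquad\text{where } u_t=a_tv-p_t \text{ and } 1=\gamma_1\ge\dots\ge\gamma_T>0 .$$
The seller's regret and the buyer's discounted horizon are
$$\operatorname{Reg}(v)=\sum_{t=1}^T(v-p_t),\qquad T_\gamma=\sum_{t=1}^T\gamma_t .$$
Discounting is *geometric* if $\gamma_t=\gamma^{t-1}$ for some $\gamma\in(0,1)$. In that case $T_\gamma=(1-\gamma^T)/(1-\gamma)$.

### Previous results

For posted prices, Kleinberg and Leighton [5] showed that the optimal regret against a myopic buyer is $\Theta(\log\log T)$. Amin, Rostamizadeh and Syed [1] introduced the strategic model and proved an $\Omega(T_\gamma)$ lower bound. The best posted-price upper bounds, as tabulated in [7], are $O(T_\gamma\log T_\gamma\log\log T)$ by Drutsa [3] and $O(\log T+T_\gamma\log T_\gamma)$ by Haghtalab, Lykouris, Nietert and Wei [4].

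The main theorem of Zuo [7, Theorem 1] is that **two-item menus achieve regret $O(T_\gamma)$ under geometric discounting**, uniformly in $\gamma$ and $T$. Zuo also extends the lower bound to menus, and proves that menu mechanisms and direct mechanisms are equally powerful. I know of no other proof of the upper bound. Later work on two-item menus [2] treats myopic buyers.

### What is new

We prove Zuo's main theorem in the following form, using a new mechanism.

**Theorem 1.** *For every $\gamma\in(0,1)$ there is a deterministic two-item menu mechanism, independent of $T$ and with payments in $[0,1]$, with the following property. If $\gamma_t=\gamma^{t-1}$, then for every $T$, every $v\in[0,1]$ and every best response,*
$$\operatorname{Reg}(v)\le 6T_\gamma+1\le 7T_\gamma .$$

The rate is Zuo's, and our contribution is the simpler proof. The proof in [7] runs a binary search in phases and needs:

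- phase lengths tuned logarithmically to the current interval;
- a punishment for switching within a phase, and an argument that the buyer avoids it;
- overlapping successor intervals, and a lemma that the buyer selects a correct one;
- a regret bound for each phase, summed as a series in $\delta\log(1/\delta)$ over interval widths $\delta$;
- a comparison of $\min\{T,1/\log(1/\gamma)\}$ with $T_\gamma$, to handle truncation by the horizon.

None of these is needed here. Section 2 contains the mechanism and the entire proof.

Section 3 is independent of Section 2 and covers the other theorems of [7]. Its new ingredient is a closed-form tariff that replaces Zuo's recursive price-equalization procedure.

Two ideas in Section 2 are borrowed. Offering a nearly full allocation next to a full one is from [7]. Delaying the reaction to a discounting agent is a standard device, developed systematically in [4]. Here we delay only the price of the large part of the item, and we let prices move only upward. This is what allows the buyer's choices to be analyzed one round at a time.

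## 2. Proof of Theorem 1

### The mechanism

Put $\lambda=2/(3-\gamma)$. Then $\gamma<\lambda<1$, because $2-\gamma(3-\gamma)=(1-\gamma)(2-\gamma)>0$. Define the step sizes
$$w_t=\lambda^{t-1}-\lambda^t=\tfrac12(1-\gamma)\lambda^t. \tag{1}$$

The seller keeps an estimate $x_t$ of the value, starting from $x_0=0$. In round $t$ she splits the item into two parts:

- a *bulk* of size $1-\lambda^t$, at the old unit price $x_{\lfloor t/2\rfloor}$;
- a *probe* of size $\lambda^t$, at the unit price $x_{t-1}+w_t$.

The two menu items are **L**, the bulk alone, and **H**, the bulk together with the probe. Let $b_t=1$ if the buyer takes H, and $b_t=0$ otherwise. The seller sets
$$x_t=x_{t-1}+b_tw_t .$$

Since $\sum_{t\ge1}w_t=1$, all unit prices and payments lie in $[0,1]$. In any round in which he does not decline, the buyer's utility is
$$u_t=(1-\lambda^t)\,(v-x_{\lfloor t/2\rfloor})+b_t\,\lambda^t\,(v-x_t). \tag{2}$$

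### The analysis

If $v=0$, the regret is at most $0$. So let $v>0$ and fix any best response.

**Step 1: the buyer never declines.** Modify his plan by taking L in every round in which he declined, and in every round $t$ in which he took H with $x_t\ge v$. No estimate increases, and all estimates are now below $v$. The only terms removed from (2) were nonpositive, so no $u_t$ decreases. Any round in which he had declined now gives strictly positive utility. By optimality, there was no such round.

**Step 2: $v-x_t\le\lambda^t$ for all $t$.** This holds for $t=0$. If the buyer takes H in round $t$, then by induction $v-x_t\le\lambda^{t-1}-w_t=\lambda^t$.

Suppose he takes L in round $t$. Consider switching this one choice to H and keeping all the others. This adds the term $\lambda^t(v-x_t)$ to $u_t$, and then raises every $x_s$ with $s\ge t$ by $w_t$. By (2), the rise costs him

- at most $\lambda^tw_t$ in each round $s$ with $t\le s<2t$, where it affects only the probe;
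- at most $w_t$ in each round $s\ge 2t$.

The switch cannot be profitable. Discounting to round $t$, and using (1) and $\gamma<\lambda$, we get
$$\lambda^t(v-x_t)\;\le\;\lambda^tw_t\sum_{j\ge0}\gamma^j+w_t\sum_{j\ge t}\gamma^j\;=\;(\lambda^t+\gamma^t)\,\frac{\lambda^t}{2}\;\le\;\lambda^{2t}.$$
Dividing by $\lambda^t$ proves the claim.

**Step 3: summation.** By Step 1, $p_t\ge(1-\lambda^t)x_{\lfloor t/2\rfloor}\ge x_{\lfloor t/2\rfloor}-\lambda^t$. Step 2 then gives
$$v-p_t\le\lambda^{\lfloor t/2\rfloor}+\lambda^t .$$
As $t$ runs from $1$ to $T$, the exponent $\lfloor t/2\rfloor$ equals $0$ once and takes each positive value at most twice. Hence, by (1) and $\gamma<\lambda$,
$$\operatorname{Reg}(v)\;\le\;1+3\sum_{t=1}^T\lambda^t\;=\;1+\frac{6}{1-\gamma}\sum_{t=1}^Tw_t\;=\;1+6\,\frac{1-\lambda^T}{1-\gamma}\;\le\;1+6T_\gamma .$$
Since $T_\gamma\ge1$, this is at most $7T_\gamma$. ∎

**Remarks.**

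1. The proof needs no tie-breaking convention. Neither deviation ever declines, so the proof also applies if declining ends the game.
2. Steps 1 and 2 use only $0<\gamma_{t+j}\le\gamma^j\gamma_t$. The same mechanism therefore has regret at most $1+6(1-\gamma^T)/(1-\gamma)$ against every buyer with $\gamma_{t+1}\le\gamma\,\gamma_t$ for all $t$, whether or not his discounting is geometric.

## 3. The lower bound and the equivalence theorem

In this section $1=\gamma_1\ge\dots\ge\gamma_T>0$ is arbitrary. As in [7], we consider mechanisms in which the buyer's response exists. Both proofs use the following summation by parts, versions of which appear in [1] and [7].

**Lemma 2.** *If $Z_t:=\sum_{s=t}^T\gamma_sz_s\ge0$ for all $t$, then $\sum_{t=1}^Tz_t\ge Z_1$.*

*Proof.* With $Z_{T+1}=0$,
$$\sum_{t=1}^Tz_t=\sum_{t=1}^T\frac{Z_t-Z_{t+1}}{\gamma_t}=Z_1+\sum_{t=2}^T\Big(\frac1{\gamma_t}-\frac1{\gamma_{t-1}}\Big)Z_t\ge Z_1 .\qquad∎$$

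### The lower bound

The following is Zuo's two-type argument, condensed and applied directly to menus. It shows that Theorem 1 is optimal up to a constant factor.

**Theorem 3.** *Every menu mechanism satisfies $\max\{\operatorname{Reg}(\tfrac12),\operatorname{Reg}(1)\}\ge T_\gamma/4$.*

*Proof.* For the best response of type $v$, put $A(v)=\sum_t\gamma_ta_t\le T_\gamma$ and $U(v)=\sum_t\gamma_tu_t$. The buyer can stop buying at any time, so every tail $\sum_{s\ge t}\gamma_su_s$ is nonnegative. In particular $U(v)\ge0$. By Lemma 2 and $\gamma_t\le1$,
$$\operatorname{Reg}(v)=v\sum_t(1-a_t)+\sum_tu_t\;\ge\; v\,\big(T_\gamma-A(v)\big)+U(v).$$
Type $1$ can copy the plan of type $\tfrac12$, so $U(1)\ge U(\tfrac12)+\tfrac12A(\tfrac12)$. Therefore
$$\operatorname{Reg}(\tfrac12)+\operatorname{Reg}(1)\;\ge\;\tfrac12\big(T_\gamma-A(\tfrac12)\big)+\tfrac12A(\tfrac12)=\tfrac12T_\gamma .\qquad∎$$

### The equivalence theorem

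A *direct mechanism* assigns to each report $r\in[0,1]$ allocations $a_t(r)\in[0,1]$ and payments $p_t(r)\ge0$. Write
$$A_t(r)=\sum_{s\le t}\gamma_sa_s(r),\qquad P_t(r)=\sum_{s\le t}\gamma_sp_s(r),\qquad U(v)=vA_T(v)-P_T(v).$$
Following [7], the mechanism is *incentive compatible and periodically individually rational* (IC and PIR) if no type gains by misreporting, leaving early, or both:
$$U(v)\ge vA_t(r)-P_t(r)\qquad\text{for all } v,r\in[0,1] \text{ and } 0\le t\le T. \tag{3}$$
For the next theorem we adopt the convention of [7] that the buyer chooses, among his best responses, one that maximizes the seller's revenue.

**Theorem 4.**

*(a) For every menu mechanism there is an IC and PIR direct mechanism with the same outcome for every type.*

*(b) For every IC and PIR direct mechanism there is a menu mechanism that earns at least as much revenue from every type.*

*Both statements remain true when all allocations are restricted to $\{0,1\}$, that is, for posted prices.*

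Part (a) is the revelation principle. For (b) we use the convex conjugate of $U$, which is the classical tariff of the taxation principle (see Rochet [6]). The observation is that it can be charged as a running bill on discounted consumption.

*Proof.* (a) Assign to each report $r$ the plan chosen by type $r$. Then (3) holds, because type $v$ could have followed that plan for $t$ rounds and declined afterwards.

(b) For $z\ge0$ define
$$C(z)=\sup_{v\in[0,1]}\big(vz-U(v)\big).$$
Taking $t=0$ in (3) gives $U\ge0$, and $U(0)=-P_T(0)\le0$. So $C$ is finite and $C(0)=0$. As a supremum of affine functions with slopes in $[0,1]$, it is nondecreasing and $1$-Lipschitz. Condition (3) says that
$$C(A_t(r))\le P_t(r),\qquad\text{with equality for } t=T, \tag{4}$$
where the equality follows by taking $v=r$ in the supremum.

In round $t$, let $z=\sum_{s<t}\gamma_sa_s$ be the buyer's discounted consumption so far. Offer him every allowed allocation $a$ at the price
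$$\frac{C(z+\gamma_ta)-C(z)}{\gamma_t}\in[0,a].$$
His utility and the seller's revenue are continuous on the compact set of allocation sequences, so a revenue-maximizing best response exists.

The discounted payments telescope. A plan with total discounted consumption $z$ therefore gives type $v$ the utility $vz-C(z)\le U(v)$. By (4), choosing the allocations $a_t(v)$ attains $U(v)$, so this plan is a best response.

Let $q_t$ be its payments. By (4),
$$\sum_{s\le t}\gamma_s\big(q_s-p_s(v)\big)=C(A_t(v))-P_t(v)\le0,$$
with equality for $t=T$. Hence all tails of the full sum are nonnegative, and Lemma 2 gives $\sum_tq_t\ge\sum_tp_t(v)$. By the tie-breaking convention, the buyer's chosen best response pays at least as much. ∎
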